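\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\M}{\mathrm{Mart}}
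\newcommand{\mD}{\mathbb{D}}
\newcommand{\MD}{\mathbf{D}}
\newcommand{\op}{{}^{\mathrm{o}}}
\newcommand{\pp}{{}^{\mathrm{p}}}
\newcommand{\tr}{\intercal}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the sensitivity formulae for\\ causal distributionally robust optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Ob\l\'oj computed the first-order sensitivity of causal distributionally robust optimization in discrete and continuous time, with and without a martingale constraint. We give a short proof of all four of their formulae. The hardest one, for continuous martingales, was obtained through a stochastic Fubini theorem for anticipating integrals. We derive it from martingale representation, the ordinary Fubini theorem and the uniform boundedness principle. The expansion then holds under fewer assumptions, and in particular without second Malliavin derivatives. Writing its coefficient as a pointwise Malliavin trace requires a domination condition, which the original proof uses but the original statement does not list. We need only a weaker condition, and we show by an example that it cannot be omitted.
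\medskip

\noindent{\em Keywords}: distributionally robust optimization, sensitivity analysis, causal optimal transport, martingale representation, Malliavin calculus.
\end{abstract}

\section{Introduction}
A stochastic model is at best close to the dynamics it describes, and one would like to know how much a computed expectation can move when the model is changed slightly. Distributionally robust optimization (DRO) makes this precise by letting an adversary choose another model at a price. For stochastic processes the price should respect the flow of information, which leads to the causal transport of \citet{Las} and \citet{ABZ}.

Given a reference law $\mu$ on a path space $\cX$, a payoff $f$ and $p>1$, the problems of interest are
\begin{align}
V(\delta)&=\sup_{\nu}\big\{E_\nu[f]-\delta L\big(d_{\mathfrak c}(\mu,\nu)^{1/p}/\delta\big)\big\},\label{eq:V}\\
V_\M(\delta)&=\sup_{\nu\in\scrM(\cX)}\big\{E_\nu[f]-\delta L\big(d_{\mathfrak{bc}}(\mu,\nu)^{1/p}/\delta\big)\big\},\label{eq:VM}
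\end{align}
with $V(0)=V_\M(0)=E_\mu[f]$. Here $d_{\mathfrak c}$ and $d_{\mathfrak{bc}}$ are the causal and bicausal transport costs, $L$ is a penalty, and $\scrM(\cX)$ is the set of martingale measures.

The derivative at $\delta=0$ of the static problem was found by \citet{BDOW}, and by \citet{NS} for general penalties. Their scheme, in which one linearizes $f$ and then saturates H\"older's inequality, underlies the later work and ours. In discrete time, \citet{BW} treated the unconstrained problem and \citet{ST} the two-period martingale problem. More recent work covers higher orders \citep{Sau} and Gaussian perturbations \citep{ABGHP}.

Our subject is the main result of \citet{JO}, referred to below as [JO]; all numbering and comments concern its arXiv version. It consists of four expansions, Theorems 4.3, 4.6, 4.11 and 4.17 there. They cover \eqref{eq:V} and \eqref{eq:VM} in discrete time, \eqref{eq:V} in continuous time with a Sobolev cost (\emph{hyperbolic} scaling), and \eqref{eq:VM} in continuous time with a quadratic variation cost (\emph{parabolic} scaling). In each case the derivative is $L^*(r)$, where $L^*$ is the convex conjugate of $L$ and $r$ is the norm of a gradient.

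Most of the work in [JO], whose proof is the only one we know, goes into the parabolic case. There $\mu$ is the Wiener measure and $f=U(H)$ with $H=\int_0^T\la h_t,\mathrm dX_t\ra$. The first variation of $H$ is an It\^o integral of a forward integral. The two are interchanged by a new stochastic Fubini theorem. This needs an $L^\gamma$ comparison of forward and It\^o integrals, proved with the Hardy--Littlewood maximal inequality, and is followed by a formula for the mean of a forward integral.

We use none of these three results. The first variation of $H$ matters only through its expectation against $U'(H)$. Once $U'(H)$ is written as a stochastic integral, the It\^o isometry turns the outer It\^o integral into a Lebesgue integral, and the interchange becomes the ordinary Fubini theorem. A second martingale representation produces approximate gradients, and the uniform boundedness principle makes them converge with no further estimate. Representing $U'(H)$ in this way is the adjoint method of stochastic control \citep{Bis}. It was used for volatility sensitivities by \citet{BNP}, whose integrand does not react to the perturbation. That reaction is the difficulty here, and the remaining steps deal with it.

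The other three theorems follow from one linearization lemma, which holds in discrete and continuous time alike. It replaces the time discretization of couplings in [JO]. No result of [JO] is used in our proofs.

Our statement of the parabolic theorem differs from the printed one in two respects. First, we obtain the expansion from only four of the six conditions assumed in [JO]. Second, to identify the gradient with the pointwise trace given there, we assume a bound on the second derivative of $U(H)$. The proof in [JO] relies on a stronger bound, although the statement does not list it. Without any such bound the formula is false; see Remark~\ref{rmk:dom} and Proposition~\ref{prop:ex}.

Sections~\ref{sec:pre} and~\ref{sec:tools} fix notation and collect tools. Section~\ref{sec:main} states the results and disposes of the penalty. Sections~\ref{sec:disc} and~\ref{sec:cont} contain the proofs in discrete and in continuous time. The counterexample, on which nothing else depends, is in Section~\ref{sec:ex}.

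\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
Let $q=p/(p-1)$. In discrete time, $\cX=\{0\}\times(\bbR^d)^N$ and $m$ is the counting measure on $\{1,\dots,N\}$. In continuous time, $\cX=C_0([0,T];\bbR^d)$ and $m$ is the Lebesgue measure on $[0,T]$. In both cases we put
\[
(J\theta)_t=\int_{(0,t]}\theta_s\,m(\mathrm ds).
\]
The coordinates on $\cX\times\cX$ are $X$ and $Y$, and their natural filtrations, made right-continuous and complete, are $(\cF_t)$ and $(\cG_t)$. Optional and predictable projections under $\mu$ are written $\op A$ and $\pp A$.

The $L^k$ norm of a random variable is $\|\cdot\|_k$. For processes we write
\[
\|\theta\|_{\bbL^p}^p=E\int|\theta|^p\md m,\qquad \|g\|_{\bbL^q}^q=E\int|g|_*^q\md m,\qquad (g,\theta)_\pi=E_\pi\int\la g,\theta\ra\md m,
\]
where $|\cdot|$ and $|\cdot|_*$ are the $l_p$ and $l_q$ norms on $\bbR^d$. Matrices carry the Frobenius norm and inner product. The symbol $\bbL^2$ on its own denotes the Hilbert space of square-integrable, $(\cF_t)$-predictable, $\bbR^{d\times d}$-valued processes under the Wiener measure.

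In continuous time, $\scrM(\cX)$ consists of the laws of square-integrable martingales with absolutely continuous quadratic variation, and $[M]$ is the trace of the quadratic variation of $M$. As in [JO], the modulus in a term $o(\cdot)$ does not depend on the coupling. Constants $C$ may change from line to line.

\subsection{Causal optimal transport}
A coupling $\pi(\mathrm dx,\mathrm dy)=\mu(\mathrm dx)\pi_x(\mathrm dy)$ is \emph{causal} if $x\mapsto\pi_x(B)$ is $\cF_t$-measurable whenever $B\in\cG_t$. It is \emph{bicausal} if this also holds with $X$ and $Y$ exchanged. The costs $d_{\mathfrak c}(\mu,\nu)$ and $d_{\mathfrak{bc}}(\mu,\nu)$ are the infima of $E_\pi[c(X,Y)]$ over such couplings of $\mu$ and $\nu$.

Testing against product sets shows that, for causal $\pi$ and $\xi\in L^1(\mu)$,
\begin{equation}\label{eq:causal}
E_\pi[\xi(X)\mid\cF_t\otimes\cG_t]=E_\mu[\xi\mid\cF_t].
\end{equation}
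Hence under a bicausal coupling of martingale measures, $X$ and $Y$ are martingales in the joint filtration. If $Y$ is $(\cF_t)$-adapted, the law of $(X,Y)$ is causal. If moreover $X$ is adapted to the filtration of $Y$, it is bicausal.

We need a supply of bicausal couplings. The first construction is the rounding device of \citet[Lemma 3.1]{BW}, recentred as in [JO, Proposition 2.4].

\begin{prop}\label{prop:round}
In discrete time, let $\mu\in\scrM(\cX)$, let $\theta$ be an $(\cF_n)$-martingale difference sequence and let $\eps>0$. There is another such sequence $\tilde\theta$, within $2\eps$ of $\theta$ in every coordinate, for which the law of $(X,X+J\tilde\theta)$ is bicausal.
\end{prop}
\begin{proof}
Take a homeomorphism $\iota:\bbR\to(0,1)$ and set, coordinatewise and with $\Delta X_n=X_n-X_{n-1}$,
\[
\xi_n=\eps\lfloor(\Delta X_n+\theta_n)/\eps\rfloor+\eps\iota(X_n),\qquad \tilde\theta_n=\xi_n-E[\xi_n\mid\cF_{n-1}]-\Delta X_n.
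\]
The bound holds because $\xi_n$ is within $\eps$ of the martingale difference $\Delta X_n+\theta_n$. Let $Y=X+J\tilde\theta$. From $X_1,\dots,X_{n-1}$ and $\Delta Y_n$ we recover $\xi_n$, and the fractional part of $\xi_n/\eps$ gives $X_n$. By induction, $X$ is adapted to the filtration of $Y$.
\end{proof}

The second construction is on Wiener space; see \citet{CL} for a general study of bicausal maps there.

\begin{prop}\label{prop:bic}
Let $\mu$ be the Wiener measure, $\theta\in\bbL^2$, $Y=X+\int_0^\cdot\theta^\tr\mathrm dX$, and let $\pi^\theta$ be the law of $(X,Y)$. Then $\pi^\theta$ is bicausal in each of the following cases:
\begin{enumerate}[(i)]
\item $\theta$ is a step process on a deterministic partition and $\sup|\theta|<1$;
\item $\theta$ has a non-negative diagonal and is either always upper triangular or always lower triangular.
\end{enumerate}
\end{prop}
\begin{proof}
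The matrix $\sigma=\Id+\theta^\tr$ is invertible. In case (i), $X_t-X_{t_k}=\sigma^{-1}(Y_t-Y_{t_k})$ on $(t_k,t_{k+1}]$, where $\sigma$ is $\cF_{t_k}$-measurable, and we conclude by induction on $k$. In case (ii), $\sigma$ is a continuous function of $\sigma\sigma^\tr$, by uniqueness of the Cholesky factorization (reversing the order of the coordinates if necessary). Since $\sigma\sigma^\tr$ is the density of the quadratic variation of $Y$, the process $\sigma$ has a version which is predictable in the filtration of $Y$. Thus $X=\int_0^\cdot\sigma^{-1}\mathrm dY$ is adapted to that filtration.
\end{proof}

\section{Some tools from stochastic calculus}\label{sec:tools}
\subsection{Classical Malliavin derivative}
Under the Wiener measure, $\MD$ denotes the Malliavin derivative and $\MD^{1,k}$ its domain in $L^k$. For a random vector $\Phi$, the matrix $\MD_t\Phi$ has entries $(\MD_t\Phi)^{ji}=\MD^j_t\Phi^i$, and $\MD_t^\tr\Phi$ is its transpose. Derivatives are taken in jointly measurable versions.

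Besides the chain and product rules, we use two standard facts. If $h$ is adapted, bounded and in $L^2([0,T];\MD^{1,2})$, then $H=\int_0^T\la h_t,\mathrm dX_t\ra$ is in $\MD^{1,2}$ and
\begin{equation}\label{eq:DH}
\MD_sH=h_s+\int_s^T\MD_sh_t\md X_t\quad\text{for a.e. }s,
\end{equation}
see \citet[Section 1.3]{Nua}. If $\Phi\in\MD^{1,1}$, the Clark--Ocone formula in the form of \citet{KOL} gives
\begin{equation}\label{eq:CO}
E[\Phi\mid\cF_t]=E[\Phi]+\int_0^t\pp(\MD_u^\tr\Phi)\md X_u.
\end{equation}

\subsection{Pathwise Malliavin derivative}
Following [JO], the pathwise derivative of $f$ is defined by
\[
\la\mD_tf(x),e\ra=\lim_{\eps\to0}\eps^{-1}\big(f(x+\eps e\one_{\{\cdot\ge t\}})-f(x)\big),\qquad e\in\bbR^d.
\]
In discrete time this is $\mD_n=\partial_n+\dots+\partial_N$. In continuous time, $f\in\mD^1_b$ means that $f$ has an extension to c\`adl\`ag paths with the following properties, all for the uniform norm. The functions $f$ and $\mD_tf$ are continuous. The derivative is bounded on bounded sets, uniformly in $t$. Finally, $\mD_{t_n}f(x_n)$ converges to a limit $\mD_{t-}f(x)$ whenever $x_n\to x$ and $t_n\uparrow t$ with $t_n<t$.

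A function with left limits agrees with them outside a countable set. So $\mD_tf(x)$ is Borel in $t$ and continuous in $x$, and therefore jointly Borel on $[0,T]\times\cX$. The next lemma is the integrated form of [JO, Proposition 3.6], and we include its proof.

\begin{lem}\label{lem:ftc}
Let $f\in C^1$ in discrete time, or $f\in\mD^1_b$ in continuous time. For $x\in\cX$ and $\theta\in L^1(m)$,
\[
f(x+J\theta)-f(x)=\int_0^1\!\!\int\la\mD_tf(x+\lambda J\theta),\theta_t\ra\,m(\mathrm dt)\md\lambda.
\]
\end{lem}
\begin{proof}
In discrete time this is the chain rule. In continuous time let $z=J\theta$, $t_k=kT2^{-n}$ and $z^n=\sum_{k<2^n}(z_{t_{k+1}}-z_{t_k})\one_{[t_k,T]}$, so that $z^n\to z$ uniformly. Along these finitely many steps $f$ has continuous partial derivatives. Hence
\[
f(x+z^n)-f(x)=\int_0^1\!\!\int_0^T\la\mD_{\tau_n(t)}f(x+\lambda z^n),\theta_t\ra\md t\md\lambda,
\]
where $\tau_n(t)$ is the last grid point strictly before $t$. Dominated convergence gives the claim with $\mD_{t-}$ in place of $\mD_t$, which makes no difference to the integral.
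\end{proof}

\section{Sensitivity of (bi)causal DRO}\label{sec:main}
The following holds throughout. Continuity of $L$ is not required, so the hard constraint $L=\infty\cdot\one_{(1,\infty)}$ is included.

\begin{asmp}\label{asmp:L}
The function $L:[0,\infty)\to[0,\infty]$ is non-decreasing, $L(0)=0$, and $L(u)/u^p\to\infty$ as $u\to\infty$. The reference law satisfies $E_\mu\|X\|_\infty^p<\infty$.
\end{asmp}

We write $L^*(r)=\sup_{u\ge0}\{ru-L(u)\}$. The discrete and the hyperbolic costs are both given by
\begin{equation}\label{eq:cost}
c(x,y)=\int|\theta|^p\md m\ \text{ if }y-x=J\theta,\qquad c(x,y)=\infty\ \text{ otherwise}.
\end{equation}

\subsection{Discrete-time results}
Here \eqref{eq:cost} reads $c(x,y)=\sum_n|\Delta x_n-\Delta y_n|^p$.

\begin{asmp}\label{asmp:disc}
The payoff $f$ is $C^1$ and $|\mD_nf(x)|\le C(1+\|x\|_\infty^{p-1})$.
\end{asmp}

\begin{thm}\label{thm:disc}
Under Assumptions~\ref{asmp:L} and~\ref{asmp:disc},
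\[
V(\delta)=V(0)+\delta L^*\big(\|\op\mD f\|_{\bbL^q}\big)+o(\delta).
\]
\end{thm}

\begin{thm}\label{thm:discmart}
Let also $\mu\in\scrM(\cX)$, and let $\scrH$ be the space of predictable processes with finite $\bbL^q$ norm. Then
\[
V_\M(\delta)=V_\M(0)+\delta L^*\Big(\inf_{k\in\scrH}\|\op\mD f-k\|_{\bbL^q}\Big)+o(\delta).
\]
For $p=2$ the infimum is attained at $k=\pp\mD f$.
\end{thm}

\subsection{Continuous-time results}
Under hyperbolic scaling, \eqref{eq:cost} is the $p$-th power of the $W_0^{1,p}$ norm of $x-y$.

\begin{asmp}\label{asmp:hyp}
The payoff $f$ is in $\mD^1_b$, with $|f(x)|\le C(1+\|x\|_\infty^p)$ and $|\mD_tf(x)|\le C(1+\|x\|_\infty^{p-1})$.
\end{asmp}

\begin{thm}\label{thm:hyp}
Under Assumptions~\ref{asmp:L} and~\ref{asmp:hyp},
\[
V(\delta)=V(0)+\delta L^*\big(\|\op\mD f\|_{\bbL^q}\big)+o(\delta).
\]
\end{thm}

Under parabolic scaling, $p=2$, $\mu$ is the Wiener measure, $c(X,Y)=[Y-X]_T$ and
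\[
f(X)=U(H),\qquad H=\int_0^T\la h_t,\mathrm dX_t\ra,\qquad h_t=h(t,X_{\cdot\wedge t}).
\]
We write $h^Y_t$ and $H^Y$ for the same objects built from $Y$. For a bicausal coupling $\pi$ of $\mu$ with a martingale measure, put $M=Y-X$, $\rho=E_\pi[[M]_T]^{1/2}$ and
\[
A^\eps_t=\frac1\eps\int_0^t\MD_s^\tr h_t\,\big(M_{(s+\eps)\wedge T}-M_s\big)\md s .
\]
The limit $A_t$ of $A_t^\eps$ as $\eps\to0$ is the forward integral $\int_0^t\MD_s^\tr h_t\md^-M_s$ of \citet{RV}. We use nothing about it beyond this definition. The following is Assumption 4.16 of [JO], where the derivatives that appear are understood to exist.

\begin{asmp}\label{asmp:par}
The function $h$ is Borel and bounded, and $U$ is $C^2$ with $U''$ bounded. For some $\gamma\in(1,2)$ and all $\pi$ as above:
\begin{enumerate}[(a)]
\item $E_\pi\sup_t|h^Y_t-h_t|^2=o(\rho)$;
\item $E_\pi\sup_t|h^Y_t-h_t-A_t|^\gamma=o(\rho^\gamma)$;
\item $\sup_t|A^\eps_t-A_t|\to0$ in $L^\gamma(\pi)$ as $\eps\to0$;
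\item $K:=\sup_{s,t}|\MD_sh_t|$ is in $L^{2\gamma/(2-\gamma)}$;
\item $\|\MD_sh_t-\MD_th_t\|_2\to0$ as $t\downarrow s$, for every $s$;
\item $\MD_tH$ and $\MD_t\MD_sH$ converge in $L^2$ as $t\downarrow s$, for every $s$.
\end{enumerate}
\end{asmp}

The gradient is built from two martingale representations. Define predictable processes $Z$ and $\Gamma_{s,\cdot}$ by
\begin{align}
U'(H)&=E[U'(H)]+\int_0^T\la Z_t,\mathrm dX_t\ra,\label{eq:Z}\\
G_s:=\int_s^T\MD_sh_t\,Z_t\md t&=E[G_s]+\int_0^T\Gamma_{s,t}^\tr\md X_t.\label{eq:G}
\end{align}
Since $h$ is bounded and $U'$ is Lipschitz, the Burkholder--Davis--Gundy (BDG) inequalities show that $U'(H)$ and $\zeta:=(\int_0^T|Z_t|^2\md t)^{1/2}$ have moments of all orders. By (d), $|G_s|\le\sqrt TK\zeta\in L^2$. Thus $s\mapsto\Gamma_{s,\cdot}$ belongs to $L^2([0,T];\bbL^2)$, and
\begin{equation}\label{eq:phieps}
\varphi^\eps_t:=Z_th_t^\tr+\frac1\eps\int_{(t-\eps)^+}^t\Gamma_{s,t}\md s
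\end{equation}
defines an element of $\bbL^2$. The first term accounts for the change of the integrator in $H$, and the second for the reaction of the integrand.

\begin{thm}\label{thm:par}
Let Assumption~\ref{asmp:L} hold with $p=2$.
\begin{enumerate}[(i)]
\item Under Assumption~\ref{asmp:par}\,(a)--(d), $\varphi^\eps$ converges weakly in $\bbL^2$ to some $\varphi$, and
\[
V_\M(\delta)=V_\M(0)+\delta L^*\big(\|\varphi\|_{\bbL^2}\big)+o(\delta).
\]
\item Suppose that (e) and (f) hold as well, and that for some $w\in L^1[0,T]$
\begin{equation}\label{eq:dom}
E|\MD_t\MD_sU(H)|\le w(s),\qquad s<t.
\end{equation}
Then, with $\MD_{t+}=\lim_{u\downarrow t}\MD_u$,
\begin{equation}\label{eq:trace}
\varphi_t=\pp\big\{\MD_{t+}\MD_tU(H)-U'(H)\MD_t^\tr h_t\big\}\qquad \mathrm dt\otimes\mu\text{-a.e.}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:dom}
Theorem 4.17 of [JO] asserts the expansion with $\varphi$ given by \eqref{eq:trace}. Its proof applies Proposition 3.11 there to $\MD U(H)$, and that proposition requires $\sup_{s,t}|\MD_t\MD_sU(H)|\in L^2$. This implies \eqref{eq:dom} with constant $w$, so Theorem~\ref{thm:par} covers every case to which that proof applies. Condition \eqref{eq:dom} also holds whenever $\sup_{s<t}\|\MD_t\MD_sH\|_2<\infty$, as for $h_t=\sigma(t,X_t)$ with $\sigma\in C^{1,2}_b$. Proposition~\ref{prop:ex} shows that (a)--(f) alone do not suffice.
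\end{rmk}

\subsection{A general strategy of the proof}
As in [JO, Lemma 4.21], the penalty is dealt with once and for all. For \eqref{eq:V}, let $\cP$ be the set of causal couplings with first marginal $\mu$ and finite cost. For \eqref{eq:VM}, keep only those which are bicausal and have second marginal in $\scrM(\cX)$. Put
\[
\rho(\pi)=E_\pi[c(X,Y)]^{1/p},\qquad R(\pi)=E_\pi[f(Y)-f(X)].
\]

\begin{lem}\label{lem:pen}
Let $r\ge0$ and suppose that:
\begin{enumerate}[(A)]
\item on $\cP$ we have $R\le C(1+\rho^p)$ and $R\le r\rho+o(\rho)$;
\item for every $r'<r$ there are $\pi_a\in\cP$ with $\rho(\pi_a)\le a+o(a)$ and $R(\pi_a)\ge r'a+o(a)$ as $a\downarrow0$.
\end{enumerate}
Then the value of the problem is $E_\mu[f]+\delta L^*(r)+o(\delta)$.
\end{lem}
\begin{proof}
Write the value as $E_\mu[f]+\delta v(\delta)$, and fix $\eps\in(0,1)$. By (A), $R\le(r+\eps)\rho+C_\eps\rho^p$ on $\cP$. Take the infimum over the couplings with a given second marginal, and call that infimum of $\rho$ by the name $u\delta$. When $C_\eps\delta^{p-1}\le\eps$ we get
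\[
v(\delta)\le\sup_{u\ge0}\{ru+\eps(u+u^p)-L(u)\}\le L^*(r)+\eps(u_0+u_0^p),
\]
where $u_0$ is such that $L(u)>(r+1)u+u^p$ for $u>u_0$. Hence $\limsup v(\delta)\le L^*(r)$.

Conversely, (B) with $a=\lambda u\delta$, where $u>0$ and $0<\lambda<1$, gives $\liminf v(\delta)\ge\lambda r'u-L(u)$. Also $v\ge0$, by taking $\nu=\mu$. Let $\lambda\uparrow1$ and $r'\uparrow r$, and maximize over $u$.
\end{proof}

\section{Proofs of discrete-time results}\label{sec:disc}
The arguments for the unconstrained problem do not depend on the time set, so we give them for both. For $\pi\in\cP$ we have $Y=X+J\theta$ with $\|\theta\|_{\bbL^p}=\rho$. The process $\theta$ is adapted to the joint filtration; in continuous time we take the left derivative of $Y-X$ where it exists, and $0$ elsewhere. Put $g=\op\mD f$.

\begin{lem}\label{lem:lin}
Under Assumption~\ref{asmp:disc} or~\ref{asmp:hyp}, the quantity $|R(\pi)-(g,\theta)_\pi|$ is both $o(\rho)$ and at most $C(1+\rho^p)$.
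\end{lem}
\begin{proof}
Consider the sup-convolution
\[
w_k(x)=\sup_{z\in\cX}\Big\{\int|\mD_tf(x+z)-\mD_tf(x)|_*^q\,m(\mathrm dt)-k\|z\|_\infty^p\Big\}\ge0.
\]
The integral is at most $C_0(1+\|x\|_\infty^p+\|z\|_\infty^p)$, and it is continuous in $(x,z)$ by dominated convergence. So for $k>C_0$ the function $w_k$ is lower semicontinuous and at most $C_0(1+\|x\|^p_\infty)$. Moreover $w_k(x)\to0$ as $k\to\infty$, because only $z$ with $(k-C_0)\|z\|_\infty^p\le C_0(1+\|x\|_\infty^p)$ contribute. Therefore $E_\mu[w_k]\to0$.

By Lemma~\ref{lem:ftc}, H\"older's inequality and $\|J\theta\|_\infty^p\le C\int|\theta|^p\md m$,
\[
\big|R(\pi)-(\mD f(X),\theta)_\pi\big|\le\rho\,\big(E_\mu[w_k]+Ck\rho^p\big)^{1/q}\quad\text{for all }k>C_0,
\]
which gives both bounds. Finally, $(\mD f(X),\theta)_\pi=(g,\theta)_\pi$ by \eqref{eq:causal} at each fixed time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
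Lemma~\ref{lem:lin} and H\"older's inequality give (A) with $r=\|g\|_{\bbL^q}$. By $L^p$--$L^q$ duality on the optional $\sigma$-field, there is an $(\cF_t)$-optional $\theta$ with $\|\theta\|_{\bbL^p}\le1$ and $(g,\theta)=r$. The laws of $(X,X+aJ\theta)$ are causal, and they satisfy (B) by Lemma~\ref{lem:lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discmart}]
Let $r=\inf_{k\in\scrH}\|g-k\|_{\bbL^q}$. For $\pi\in\cP$, the process $\theta$ is a martingale difference sequence in the joint filtration. So $(g,\theta)_\pi=(g-k,\theta)_\pi$ for all $k\in\scrH$, and (A) follows from Lemma~\ref{lem:lin}.

The Hahn--Banach theorem, in the space of $(\cF_n)$-adapted processes, gives an adapted $\theta$ which annihilates $\scrH$ and has $\|\theta\|_{\bbL^p}\le1$ and $(g,\theta)=r$. Annihilating $\scrH$ means that $E[\theta_n\mid\cF_{n-1}]=0$. Proposition~\ref{prop:round}, applied to $a\theta$ with $\eps=a^2$, produces couplings in $\cP$ which satisfy (B). For $p=2$, the orthogonal projection of $g$ on $\scrH$ is $\pp\mD f$.
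\end{proof}

\section{Proofs of continuous-time results}\label{sec:cont}
\subsection{Hyperbolic scaling}
\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Lemma~\ref{lem:lin} covers this case, and the proof of Theorem~\ref{thm:disc} applies without change.
\end{proof}

\subsection{Parabolic scaling}
Let $\pi\in\cP$. In the joint filtration, $X$ is a Brownian motion and $M$ is a square-integrable martingale. The Kunita--Watanabe decomposition reads
\[
M=\int_0^\cdot\theta^\tr\mathrm dX+M^\perp,\qquad \|\theta\|_{\bbL^2}\le\rho,
\]
with $M^\perp$ strongly orthogonal to $X$. For the coupling $\pi^\theta$ of Proposition~\ref{prop:bic}, this recovers the given $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:par}\,(i)]
\emph{Step 1: removing the It\^o integral.} We have
\[
H^Y-H=\int_0^T\la h^Y_t-h_t,\mathrm dX_t\ra+\int_0^T\la h^Y_t,\mathrm dM_t\ra.
\]
So $E|H^Y-H|^2\le2TE\sup_t|h^Y_t-h_t|^2+C\rho^2$. This is at most $C(1+\rho^2)$, and it is $o(\rho)$ by (a). As $U''$ is bounded, it follows that $R\le C(1+\rho^2)$ and $R=E[U'(H)(H^Y-H)]+o(\rho)$. By \eqref{eq:Z} and the It\^o isometry,
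\[
R=E\int_0^T\la Z_t,h^Y_t-h_t\ra\md t+\big(Z(h^Y)^\tr,\theta\big)_\pi+o(\rho).
\]
In the first term, replace $h^Y-h$ by $A$. The error is at most $\sqrt T\|\zeta\|_{\gamma/(\gamma-1)}\|\sup_t|h^Y_t-h_t-A_t|\|_\gamma$, which is $o(\rho)$ by (b). In the second term, replace $h^Y$ by $h$. The error is at most $\rho\|\zeta\|_4\|\sup_t|h^Y_t-h_t|\|_4$, which is $o(\rho)$ by (a) and the boundedness of $h$. Thus
\begin{equation}\label{eq:step1}
R(\pi)=\Lambda(\pi)+o(\rho),\qquad \Lambda(\pi):=E\int_0^T\la Z_t,A_t\ra\md t+(Zh^\tr,\theta)_\pi.
\end{equation}

\emph{Step 2: the interchange.} For fixed $\eps$, Fubini's theorem applies because $K\zeta\sup_t|M_t|$ is integrable. Together with \eqref{eq:G} and the It\^o isometry, it gives
\[
E\int_0^T\la Z_t,A^\eps_t\ra\md t=\frac1\eps\int_0^TE\la G_s,M_{(s+\eps)\wedge T}-M_s\ra\md s=\frac1\eps\int_0^TE\int_s^{(s+\eps)\wedge T}\la\Gamma_{s,t},\theta_t\ra\md t\md s.
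\]
By (c) and H\"older's inequality, the left side tends to $E\int_0^T\la Z_t,A_t\ra\md t$. In view of \eqref{eq:phieps},
\begin{equation}\label{eq:step2}
\Lambda(\pi)=\lim_{\eps\to0}(\varphi^\eps,\theta)_\pi\qquad\text{for every }\pi\in\cP.
\end{equation}

\emph{Step 3: the gradient.} Apply \eqref{eq:step2} to $\pi^\theta$, with $\theta$ as in Proposition~\ref{prop:bic}\,(ii). Such processes span $\bbL^2$: split a matrix into its strictly upper part, its strictly lower part, and the positive and negative parts of its diagonal. Hence $(\varphi^\eps,\theta)$ converges for every $\theta\in\bbL^2$. By the uniform boundedness principle, $\varphi^\eps$ converges weakly to some $\varphi\in\bbL^2$. For any $\pi\in\cP$, the map $\psi\mapsto(\psi,\theta)_\pi$ is a bounded linear functional on $\bbL^2$. So \eqref{eq:step1} and \eqref{eq:step2} become
\begin{equation}\label{eq:step3}
R(\pi)=(\varphi,\theta)_\pi+o(\rho).
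\end{equation}
This gives (A) with $r=\|\varphi\|_{\bbL^2}$.

For $r'<r$, choose a bounded step process $\theta\in\bbL^2$ with $\|\theta\|_{\bbL^2}\le1$ and $(\varphi,\theta)\ge r'$. For small $a$, the coupling $\pi^{a\theta}$ is in $\cP$ by Proposition~\ref{prop:bic}\,(i), and $\rho(\pi^{a\theta})\le a$. So (B) follows from \eqref{eq:step3}, and Lemma~\ref{lem:pen} concludes.
\end{proof}

What remains is a computation under $\mu$, in which couplings play no part.

\begin{proof}[Proof of Theorem~\ref{thm:par}\,(ii)]
Put $P_t=E[U'(H)\mid\cF_t]$ and $Q_{s,t}=h_s+\int_s^t\MD_sh_u\md X_u$. By \eqref{eq:DH}, $\MD_sU(H)=P_TQ_{s,T}$ for a.e.\ $s$. Both factors are square-integrable martingales on $[s,T]$, and their covariation over this interval is exactly $G_s$. It\^o's product rule therefore gives, for $t\ge s$,
\[
E[\MD_sU(H)\mid\cF_t]=P_sh_s+\int_s^t\big(P_u\MD_sh_u+Q_{s,u}Z_u^\tr\big)\md X_u+E[G_s\mid\cF_t].
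\]
As a product of two elements of $\MD^{1,2}$, the variable $\MD_sU(H)$ is in $\MD^{1,1}$. Comparing integrands in \eqref{eq:CO} and \eqref{eq:G}, we obtain
\begin{equation}\label{eq:key}
\Gamma_{s,t}+Z_tQ_{s,t}^\tr=E\big[\MD_t\MD_sU(H)-U'(H)\MD_s^\tr h_t\bigm|\cF_t\big]\quad\text{for a.e. }s<t.
\end{equation}

We now let $t-s$ tend to zero. By (f),
\[
\MD_t\MD_sU(H)=U''(H)\MD_tH(\MD_sH)^\tr+U'(H)\MD_t\MD_sH
\]
converges in $L^1$ as $t\downarrow s$. Its limit $\Psi_s=\MD_{s+}\MD_sU(H)$ satisfies $\|\Psi_s\|_1\le w(s)$. Let $\psi$ be the right side of \eqref{eq:trace}. By \eqref{eq:key}, for a.e.\ $(s,u)$ and with $t=s+u$,
\begin{align*}
\|Z_th_t^\tr+\Gamma_{s,t}-\psi_t\|_1\le{}&\|Z_t\|_2\big(\|h_t-h_s\|_2+\sqrt u\,\|K\|_2\big)+\|\Psi_t-\Psi_s\|_1\\
&+\|U'(H)\|_2\|\MD_th_t-\MD_sh_t\|_2+\|\MD_t\MD_sU(H)-\Psi_s\|_1.
\end{align*}
The integral of the right side over $s\in[0,T-u]$ tends to $0$ as $u\downarrow0$. For the first line, use the Cauchy--Schwarz inequality and the continuity of translations in $L^2([0,T];L^2)$ and $L^1([0,T];L^1)$. For the second, use dominated convergence, with (d), (e) and \eqref{eq:dom}. Averaging over $u\in(0,\eps)$ shows that $E\int_\eps^T|\varphi^\eps_t-\psi_t|\md t\to0$. Hence $\psi$ is the weak limit $\varphi$.
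\end{proof}

\section{The domination condition cannot be omitted}\label{sec:ex}
The gradient sees the average of the second derivative near the diagonal, whereas \eqref{eq:trace} sees its pointwise limit. Thin, tall spikes can separate the two.

\begin{prop}\label{prop:ex}
For $d=1$, $T=2$ and $U(y)=y^2/2$, there is an $h$ satisfying all of Assumption~\ref{asmp:par} for which $\|\varphi\|_{\bbL^2}$ is strictly smaller than the norm of the right side of \eqref{eq:trace}. In particular, for $L(u)=u^3$, formula \eqref{eq:trace} gives the wrong sensitivity.
\end{prop}
\begin{proof}
\emph{Construction.} Fix a large $n_0$. The index $n$ runs over $n\ge n_0$, and constants do not depend on $n_0$. Let $\eta_n=2^{-n/6}$, $\kappa=\sum_n\eta_n$, and
\[
O_n=\{s\in[0,1):4^ns\bmod1<n^{-2}\},\qquad O=\bigcup_nO_n,\qquad b_n=n^2\one_{O_n}-1.
\]
On $[0,1)$, the function $b_n$ is $4^{-n}$-periodic with mean zero, and $|b_n|\le n^2$. Let $B$ run over the half-open dyadic intervals of length $2^{-n}$ in $[0,1)$ which are not contained in $O$, and let $B^-$ and $B^+$ be the left and right halves of $B$. Define
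\[
F_n(x)=\sum_B\int_{B^-}b_n\md x\int_{B^+}\mathrm dx,\qquad F=\sum_n\eta_n\sin(F_n/\eta_n),\qquad h_t=(1+F)\one_{\{t>1\}}.
\]
Each $F_n$ is a quadratic form in finitely many increments, and $|F|\le\kappa$. The symmetric kernel $k_n(s,t)=\MD_t\MD_sF_n$ equals $b_n(s)$ for $(s,t)\in B^-\times B^+$ and vanishes at all other $s\le t$. We have $\MD_sF_n=\int_0^1k_n(s,u)\md X_u$.

\emph{Estimates.} The variable $S_n=\sup_{s,t}|\int_0^tk_n(s,u)\md X_u|$ is bounded by the largest of at most $2^{n+1}$ running maxima of Gaussian martingales, each of variance at most $n^42^{-n}$. Hence $\|S_n\|_{12}\le C2^{n/12}n^22^{-n/2}\le C\eta_n^2$. Orthogonality and the Cauchy--Schwarz inequality give $\|F_n(X)\|_2\le n^22^{-n/2}$ and $E|F_n(M)|\le n^2\rho^2$.

For $\eps<1$, let $\ell_n^\eps=\eps^{-1}\int_0^1\MD_sF_n\,(M_{s+\eps}-M_s)\md s$ and $\bar k(t,u)=\eps^{-1}\int_{(t-\eps)^+}^tk_n(s,u)\md s$. As $k_n$ is a finite sum of products, It\^o's product rule gives
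\[
\ell^\eps_n=\int_0^2\!\!\int_0^t\bar k(t,u)\md X_u\md M_t+\int_0^2\!\!\int_0^u\bar k(t,u)\md M_t\md X_u+\int_0^2\bar k(t,t)\theta_t\md t.
\]
The first term has $L^{3/2}$ norm at most $C\|S_n\|_6\rho$, by the BDG and H\"older inequalities. The second has $L^2$ norm at most $n^22^{-n/2}\rho$, by the It\^o isometry. In the third, $\bar k(t,t)$ vanishes outside a set of measure $2^n\eps$. Also $|\bar k(t,t)|\le\min(n^2,4^{-n}/\eps)$, since $b_n$ has mean zero over each period. So the third term has $L^2$ norm at most $n2^{-n/2}\rho$. Altogether
\begin{equation}\label{eq:ell}
\|\ell_n^\eps\|_{3/2}\le C\eta_n^2\rho.
\end{equation}
As $\eps\to0$, $\ell^\eps_n$ converges pathwise to $\ell_n=F_n(Y)-F_n(X)-F_n(M)$. By \eqref{eq:ell} it also converges in $L^{5/4}$, and $\ell_n$ obeys the same bound.

\emph{Conditions (a)--(e), with $\gamma=5/4$.} We have $\MD_sF=\sum_n\cos(F_n/\eta_n)\MD_sF_n$, which is dominated by $\sum_nS_n$. This gives (d). By \eqref{eq:ell}, (c) holds with $A_t=\one_{\{t>1\}}\sum_n\cos(F_n/\eta_n)\ell_n$. The $n$-th term of the remainder in (b) is at most
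\[
\min\big(|F_n(M)|,2\eta_n\big)+\min\big(\ell_n^2/\eta_n,2|\ell_n|\big)\le2\eta_n^{1/5}|F_n(M)|^{4/5}+2\eta_n^{-1/5}|\ell_n|^{6/5}.
\]
The $L^{5/4}$ norms of these terms sum to at most $C(\rho^{8/5}+\rho^{6/5})$, which proves (b). Since $F$ is bounded, $E|F(Y)-F(X)|^2\le CE|F(Y)-F(X)|^{5/4}=O(\rho^{5/4})$, which is (a). Condition (e) holds because $\MD_sh_t=0$ unless $s<1<t$.

\emph{Condition (f).} Here $H=(1+F)(X_2-X_1)$, and the two factors are independent. For $s\ge1$ we have $\MD_sH=1+F$ and there is nothing to prove. For $s<1$, the map $s\mapsto\MD_sF$ is right-continuous in $L^2$. Moreover $\MD_sF\in\MD^{1,2}$, since $\sum_n\|k_n(s,\cdot)\|_{L^2}$ and $\sum_n\eta_n^{-1}\|S_n\|_4^2$ are finite, and
\[
\MD_t\MD_sF=\sum_n\cos(F_n/\eta_n)k_n(s,t)-\sum_n\eta_n^{-1}\sin(F_n/\eta_n)\MD_tF_n\MD_sF_n.
\]
The second series converges in $L^2$ uniformly in $(s,t)$. Its terms are right-continuous in $t$, and its norm is at most $C\kappa$.

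In the first series, only the generation $n$ of the smallest dyadic interval containing $s$ and $t$ can contribute. This $n$ tends to infinity as $t\downarrow s$, and then $\cos(F_n/\eta_n)\to1$ in $L^2$. If $s\notin O$, then $k_n(s,t)=-1$. If $s\in O$, then all small dyadic intervals containing $s$ lie in $O$, because the components of each $O_n$ have dyadic left endpoints; so eventually $k_n(s,t)=0$. Thus (f) holds, and $\|\MD_{s+}\MD_sF+\one_{\{s\notin O\}}\|_2\le C\kappa$.

\emph{Conclusion.} The right side of \eqref{eq:trace} is $E[(\MD_tF)^2+(1+F)\MD_{t+}\MD_tF\mid\cF_t]$ for $t<1$, and $(1+F)^2$ for $t\ge1$. As $n_0\to\infty$, both $\kappa$ and the measure of $O$ tend to $0$, so its $\bbL^2$ norm tends to $\sqrt2$. On the other hand, $Z=h$ here. By \eqref{eq:step1} and \eqref{eq:ell}, $(\varphi,\theta)_\pi=\Lambda(\pi)\le(1+C\kappa)\rho$ for all $\pi\in\cP$. Testing on the couplings of Proposition~\ref{prop:bic}\,(i) gives $\|\varphi\|_{\bbL^2}\le1+C\kappa$. Any sufficiently large $n_0$ therefore works.
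\end{proof}

\end{document}
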